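\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Mc}{\mathcal M}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\Il}{\mathcal I_{\bla}}
\newcommand{\tfl}{T^*\mathcal F_{\bla}}
\newcommand{\TT}{{\boldsymbol t}}
\newcommand{\zz}{{\boldsymbol z}}
\newcommand{\qq}{{\boldsymbol q}}
\newcommand{\bss}{{\boldsymbol s}}
\newcommand{\uu}{{\boldsymbol u}}
\newcommand{\kk}{{\boldsymbol k}}
\newcommand{\mm}{{\boldsymbol m}}
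\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\et}{\tilde e}
\newcommand{\ab}{{\alpha,\beta}}
\newcommand{\ba}{{\beta,\alpha}}
\newcommand{\eab}{\varepsilon^{\,i}_{\alpha,\beta}}
\newcommand{\pii}{\pi\sqrt{-1}}
\newcommand{\Cnn}{(\C^N)^{\otimes n}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[Shuffle products and $q$-hypergeometric solutions]
{Shuffle products and $q$-hypergeometric solutions of dynamical equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dynamical connection, weight functions, shuffle algebra,
Jackson integral, quantum differential equation}
\subjclass[2020]{17B80, 33C70, 14N35, 82B23}

\begin{abstract}
We give a short self-contained proof of the theorem of Tarasov and Varchenko
that the $q$-hypergeometric Jackson integrals form a basis of solutions of the
$\Cnn$-valued dynamical differential equations. The proof includes their
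explicit identity for the integrand. We write the vector-valued weight function
as the $n$-th power of one element in a shuffle algebra. Both key formulas of
the original proof then follow from the Leibniz rule.
\end{abstract}

\maketitle

{\small\tableofcontents\par}

\section{Introduction}

In \cite{TV}, V.\,Tarasov and A.\,Varchenko prove that the $q$-hypergeometric
solutions of the rational {\sl qKZ\/} equations, constructed in \cite{TV1},
also satisfy the dynamical differential equations of \cite{TV2}. By
\cite{MO,RTV}, the latter are, up to a scalar gauge transformation, the
equivariant quantum differential equations of the cotangent bundle of a partial
flag variety.

The solutions are Jackson integrals of a scalar master function multiplied by
a vector-valued weight function $W$. The main theorem of \cite{TV} says that
each dynamical differential operator takes this integrand to an explicit
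discrete differential \cite[Theorem 7.2]{TV}, and that consequently the
integrals form a basis of solutions \cite[Theorems 8.4, 8.5]{TV}. In this paper
we give a short proof of these statements in the same generality. They are
Theorems \ref{main}, \ref{sol}, and \ref{basis} below.

The proof in \cite{TV} rests on two key formulas for the weight functions.
The first is reduced there to identities with arbitrarily long chains of
symmetrizations. The second is established in six successive special cases,
and is then extended to all weight functions by three-term relations and
induction on the length of a permutation. We know of no other proof in this
generality; the later paper \cite{TV3} quotes the result from \cite{TV}.

We work in an associative shuffle algebra in which $W=w*\dots*w$, where $w$ is
the weight function for one tensor factor. The algebra also contains elements
$E_\ab$ labeled by the positive roots of $\mathfrak{gl}_N$. The proof consists
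of three observations.
\begin{enumerate}
\item[(i)] The commutator with $E_\ab$ is a derivation, and it acts on $w$ as
a multiple of a matrix unit. By the Jacobi identity, this has to be checked
only for simple roots. This gives the first key formula.
\item[(ii)] Multiplication by a logarithmic derivative of the master function
is also a derivation. Its value on $w$ is a telescoping sum. This gives the
second key formula.
\item[(iii)] The twisted commutator $q_\bt\,E_\ab*g-q_\al\,g*E_\ab$ is
a discrete differential.
\end{enumerate}
The only nontrivial symmetrization identity that we need involves a sum of two
terms. Convergence and linear independence of the integrals are also proved
directly, so the proof of the main theorem uses no outside results.

Several ingredients are known. Shuffle algebras go back to B.\,Feigin and
A.\,Odesskii \cite{FO}; for the rational version of type $A$ and its root
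vectors, see \cite{Ts}. Weight functions and stable envelopes are written as
shuffle products in \cite{FRV,B} and in \cite[Lemma 3.3]{TV}. The key formulas
and the special discrete differentials are due to \cite{TV}, as is the
reduction of the first key formula to one tensor factor. Our two-term identity
is the case $k=1$ of \cite[Theorem 3.5]{TV}. Moving an operator around
a twisted trace to produce the coefficient $q_\bt/(q_\al-q_\bt)$ is a familiar
device in the study of traces of intertwiners, cf.~\cite{EV}. Our contribution
is to treat the discrete differentials as twisted commutators in the same
algebra as the weight functions. This permits the reduction to simple roots
in (i) and the argument (ii), which replaces Section 6 of \cite{TV}.

Sections \ref{sDE} and \ref{sWF} contain the definitions of the equations, the
weight functions, and the shuffle product. In Section \ref{sMF} we prove (iii)
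and state the key formulas. They are proved in Sections \ref{sP1} and
\ref{sP2}, and combined in Section \ref{sCor}. Section \ref{sInt} treats the
Jackson integrals, and Section \ref{sQDE} translates the result to quantum
differential equations.

\section{Dynamical equations}
\label{sDE}

\subsection{Notations}
Let $N,n$ be positive integers and $h,\ka$ nonzero complex numbers. For
$\bla\in\Z_{\ge0}^N$ with $\la_1+\dots+\la_N=n$, put
$\la^{(j)}=\la_1+\dots+\la_j$, $\la^{(0)}=0$, and
$\ell=\la^{(1)}+\dots+\la^{(N-1)}$. We write $\Il$ for the set of ordered
partitions $I=(I_1,\dots,I_N)$ of $\{1,\dots,n\}$ with $|I_j|=\la_j$. Given
$I$, define $i_1,\dots,i_n$ by $a\in I_{i_a}$, and put
\[
I^{(j)}=I_1\cup\dots\cup I_j=\{i^{(j)}_1<\dots<i^{(j)}_{\la^{(j)}}\}.
\]

Let $v_1,\dots,v_N$ be the standard basis of $\C^N$, and
$e_{i,j}v_k=\delta_{j,k}v_i$. The vectors
$v_I=v_{i_1}\otimes\dots\otimes v_{i_n}$, $I\in\Il$, span the weight subspace
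$V_\bla\subset\Cnn$. With $e^{(a)}_{i,j}$ acting on the $a$-th factor, put
\[
\et_{i,j}=\sum_{a=1}^n e^{(a)}_{i,j},\qquad
B_{i,j}=\sum_{1\le a<b\le n}e^{(a)}_{i,j}e^{(b)}_{j,i},\qquad
Z_i=\sum_{a=1}^n z_a e^{(a)}_{i,i}.
\]
A sum or product over $\al<\bt$ always runs over $1\le\al<\bt\le N$, and
$\eab=\delta_{i,\al}-\delta_{i,\bt}$.

\subsection{Dynamical differential equations}
The dynamical Hamiltonians depend on $\zz=(z_1,\dots,z_n)$ and
$\qq=(q_1,\dots,q_N)$. They are
\[
X_i=Z_i-h\Bigl(\frac{\et_{i,i}(1-\et_{i,i})}2+\sum_{k=1}^N B_{i,k}
+\sum_{j\ne i}\frac{q_j}{q_i-q_j}\,(\et_{i,j}\et_{j,i}-\et_{i,i})\Bigr),
\]
and the {\it dynamical equations} are
\begin{equation}\label{DE}
\ka q_i\frac{\partial f}{\partial q_i}=X_if,\qquad i=1,\dots,N.
\end{equation}
For all $i,j$ we have $\et_{i,j}\et_{j,i}-\et_{i,i}=B_{i,j}+B_{j,i}$. Hence
the first term in the parentheses cancels $B_{i,i}$. Moreover, for $i\ne j$
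the operators
\begin{equation}\label{r}
r_{i,j}=B_{i,j}+\frac{q_j}{q_i-q_j}\,(\et_{i,j}\et_{j,i}-\et_{i,i})
=\frac{q_iB_{i,j}+q_jB_{j,i}}{q_i-q_j}
\end{equation}
satisfy $r_{i,j}=-r_{j,i}$. Thus
\begin{equation}\label{X}
X_i=Z_i-h\sum_{\al<\bt}\eab\,r_\ab .
\end{equation}

\section{Weight functions}
\label{sWF}

\subsection{Weight functions $W_I$}
Let $\TT$ be the collection of $\ell$ variables $t^{(j)}_a$, $1\le j<N$,
$1\le a\le\la^{(j)}$, and put $t^{(N)}_a=z_a$. We call $j$ the {\it level\/}
of $t^{(j)}_a$. For $I\in\Il$, let
\[
U_I=\prod_{j=1}^{N-1}\prod_{a=1}^{\la^{(j)}}\biggl(\,
\prod_{c\,:\,i^{(j+1)}_c<i^{(j)}_a}\!\!(t^{(j)}_a-t^{(j+1)}_c)\!\!
\prod_{c\,:\,i^{(j+1)}_c>i^{(j)}_a}\!\!(t^{(j)}_a-t^{(j+1)}_c-h)
\prod_{b>a}\frac{t^{(j)}_b-t^{(j)}_a-h}{t^{(j)}_b-t^{(j)}_a}\biggr).
\]
The {\it weight function} is $W_I=\Sym U_I$, where $\Sym$ is the sum over all
permutations of $\TT$ that preserve levels. Put
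\[
W_\bla=\sum_{I\in\Il}W_I\,v_I,\qquad W=\sum_\bla W_\bla .
\]

\subsection{Shuffle product}
For a variable $x$ of level $i$ and a variable $y$ of level $j$, define
\[
\zeta(x,y)=
\begin{cases}
x-y-h,& j=i+1,\\
y-x,& j=i-1,\\
(y-x-h)/(y-x),& j=i<N,\\
1,&\text{otherwise}.
\end{cases}
\]
For disjoint sets of variables, put
$\zeta(\bss,\uu)=\prod_{x\in\bss,\,y\in\uu}\zeta(x,y)$.

For $\kk\in\Z^N_{\ge0}$, let $\Ac_\kk$ be the space of polynomials in
$t^{(j)}_a$, $1\le j\le N$, $1\le a\le k_j$, symmetric in the variables of
each level $j<N$. No symmetry is required at level $N$. Put
$\Ac=\bigoplus_\kk\Ac_\kk$. For $f\in\Ac_\kk$ and $g\in\Ac_{\kk'}$, define
\[
f*g=\sum_{\bss\sqcup\uu}f(\bss)\,g(\uu)\,\zeta(\bss,\uu)\in\Ac_{\kk+\kk'}.
\]
The sum is over all splittings of the variables in which $\bss$ receives $k_j$
variables of each level $j<N$ together with $z_1,\dots,z_{k_N}$, and $\uu$
receives the rest, with the $z_a$ kept in order. The sum is a polynomial,
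because multiplying it by the Vandermonde determinants of the levels $j<N$
gives a polynomial that is skew-symmetric in each of these levels.

The product is associative, since every bracketing gives
\begin{equation}\label{prod}
f_1*\dots*f_p=\sum_{\bss_1\sqcup\dots\sqcup\bss_p}
f_1(\bss_1)\cdots f_p(\bss_p)\prod_{a<b}\zeta(\bss_a,\bss_b).
\end{equation}
We write $[f,g]=f*g-g*f$. For elements with values in tensor powers of $\C^N$,
we set $(fv)*(gv')=(f*g)\,v\otimes v'$. Juxtaposition denotes the ordinary
product of functions.

\subsection{Weight functions as products}
For $1\le\al<\bt\le N+1$, let $E_\ab\in\Ac$ be the constant $1$, regarded as
a function of one variable of each of the levels $\al,\dots,\bt-1$. Put
\[
w_\ga=E_{\ga,N+1},\qquad w=\sum_{\ga=1}^Nw_\ga v_\ga .
\]
For $\al<\bt<\ga\le N+1$, each of the following products has a single term:
\begin{equation}\label{adj}
\begin{aligned}
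E_\ab*E_{\bt,\ga}&=(t^{(\bt-1)}_1-t^{(\bt)}_1-h)\,E_{\al,\ga},\\
E_{\bt,\ga}*E_\ab&=(t^{(\bt-1)}_1-t^{(\bt)}_1)\,E_{\al,\ga}.
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{comm}
[E_\ab,E_{\bt,\ga}]=-hE_{\al,\ga}.
\end{equation}

\begin{lem}\label{power}
We have $W_I=w_{i_1}*\dots*w_{i_n}$, that is, $W=w^{*n}$.
\end{lem}
\begin{proof}
In \eqref{prod}, the factor $w_{i_a}$ receives a variable of level $j$ exactly
when $a\in I^{(j)}$. The term in which every $t^{(j)}_a$ goes to the factor
number $i^{(j)}_a$ is $U_I$. The other terms are its permutations.
\end{proof}

\section{Master function and discrete differentials}
\label{sMF}

\subsection{Master function}
The function $\phi(x)=\Gamma(x/\ka)\,\Gamma((h-x)/\ka)$ satisfies
\begin{equation}\label{phi}
(x+\ka-h)\,\phi(x+\ka)=-x\,\phi(x).
\end{equation}
The {\it master function} is
\[
\Phi_\bla=\Pi_\bla\prod_{j=1}^{N-1}\prod_{a=1}^{\la^{(j)}}\biggl(\,
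\prod_{b\ne a}\frac1{(t^{(j)}_a-t^{(j)}_b-h)\,\phi(t^{(j)}_a-t^{(j)}_b)}
\prod_{c=1}^{\la^{(j+1)}}\phi(t^{(j)}_a-t^{(j+1)}_c)\biggr),
\]
where
\[
\Pi_\bla=\bigl(e^{\pii\,(n-\la_N)}q_N\bigr)^{\sum_az_a/\ka}\,
\prod_{j=1}^{N-1}\Bigl(e^{\pii\,(\la_{j+1}-\la_j)}\frac{q_j}{q_{j+1}}\Bigr)
^{\sum_at^{(j)}_a/\ka}.
\]
The powers are defined by a choice of $\log q_1,\dots,\log q_N$. We have
\begin{equation}\label{dPhi}
\ka q_i\frac{\partial\Phi_\bla}{\partial q_i}=p_i\,\Phi_\bla,\qquad
p_i=\sum_at^{(i)}_a-\sum_at^{(i-1)}_a,
\end{equation}
where the second sum is empty for $i=1$.

\subsection{Special discrete differentials}
A {\it discrete differential\/} is a finite sum of functions
$\Phi_\bla^{-1}(T-1)(\Phi_\bla f)$, where $f$ is rational and $T$ is a shift
of $\TT$ by an element of $\ka\Z^\ell$. For $1\le\al<\bt\le N$ and $g\in\Ac$,
put
\begin{equation}\label{d}
d_\ab\,g=\frac{q_\bt\,E_\ab*g-q_\al\,g*E_\ab}{q_\al-q_\bt}
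=\frac{q_\bt}{q_\al-q_\bt}\,[E_\ab,g]-g*E_\ab .
\end{equation}

\begin{lem}\label{exact}
Let $g$ have $\la^{(j)}-1$ variables of level $j$ for $\al\le j<\bt$, and
$\la^{(j)}$ variables of level $j$ otherwise. Then $d_\ab\,g$ is a discrete
differential. More precisely,
\begin{equation}\label{dT}
\Phi_\bla\,d_\ab\,g=\frac{q_\bt}{q_\al-q_\bt}\sum_{\bss}\,
(1-T_\bss)\bigl(\Phi_\bla\,\zeta(\bss,\uu)\,g(\uu)\bigr).
\end{equation}
Here $\bss$ runs over the sets consisting of one variable of each of the levels
$\al,\dots,\bt-1$, $\uu$ is the complement of $\bss$ in $(\TT,\zz)$, and
$T_\bss$ adds $\ka$ to every variable of $\bss$.
\end{lem}
\begin{proof}
It suffices to show that
\begin{equation}\label{shift}
T_\bss\bigl(\Phi_\bla\,\zeta(\bss,\uu)\bigr)=
\frac{q_\al}{q_\bt}\,\Phi_\bla\,\zeta(\uu,\bss).
\end{equation}
The shift preserves the differences within $\bss$ and within $\uu$. For
$x\in\bss$ of level $j$ and $y\in\uu$, put
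\begin{alignat*}2
A_+&=(x-y-h)\,\phi(x-y),\qquad & A_-&=(y-x)\,\phi(y-x),\\
A'_+&=(x-y)\,\phi(x-y), & A'_-&=(y-x-h)\,\phi(y-x).
\end{alignat*}
Then $T_\bss A_\pm=-A'_\pm$ by \eqref{phi}. If $y$ has level $j+1$, $j-1$, or
$j$, the pair $x,y$ contributes to $\Phi_\bla\,\zeta(\bss,\uu)$ the factor
$A_+$, $A_-$, or $(A_+A_-)^{-1}$, respectively. It contributes the same
expression with primes to $\Phi_\bla\,\zeta(\uu,\bss)$. Other pairs contribute
nothing.

Thus we get one minus sign for each pair $x,y$ on adjacent levels. The number
of such pairs is
\[
\sum_{j=\al}^{\bt-1}(\la^{(j+1)}+\la^{(j-1)})-2(\bt-\al-1)\equiv
\sum_{j=\al}^{\bt-1}(\la_{j+1}-\la_j)=\la_\bt-\la_\al\pmod 2 .
\]
Since $T_\bss\Pi_\bla=(-1)^{\la_\bt-\la_\al}(q_\al/q_\bt)\,\Pi_\bla$, formula
\eqref{shift} follows.
\end{proof}

\subsection{First key formula}

\begin{thm}\label{key1}
For $1\le\al<\bt\le N$, we have
\begin{equation}\label{K1}
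[E_\ab,W]=-h\,\et_\ba W .
\end{equation}
\end{thm}

The proof is given in Section \ref{sP1}.

\subsection{Second key formula}
Let $p_i$ act on every $\Ac_\kk$ as multiplication by the sum of the variables
of level $i$ minus the sum of the variables of level $i-1$,
cf.~\eqref{dPhi}.

\begin{thm}\label{key2}
For $i=1,\dots,N$, we have
\begin{equation}\label{K2}
p_iW=Z_iW+\sum_{\al<\bt}\eab\bigl(\et_\ab W*E_\ab-hB_\ab W\bigr).
\end{equation}
\end{thm}

The proof is given in Section \ref{sP2}.

\begin{example}
Take $N=n=2$, and write $t=t^{(1)}_1$. Then $w_1*w_2=t-z_2-h$,
$w_2*w_1=t-z_1$, and $w_2*w_2=1$. The coefficient of $v_2\otimes v_2$ in
\eqref{K1} reads
\[
(t-z_1-h)(t-z_2-h)-(t-z_1)(t-z_2)=-h\,(t-z_2-h)-h\,(t-z_1).
\]
The coefficient of $v_1\otimes v_2$ in \eqref{K2} for $i=1$ reads
\[
t\,(t-z_2-h)=z_1(t-z_2-h)+(t-z_1)(t-z_2)-h\,(t-z_1).
\]
\end{example}

\begin{rem}
Let $\bss$ consist of the last variables of the levels $\al,\dots,\bt-1$. Then
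$E_\ab*W_J=\Sym\bigl(\zeta(\bss,\uu)\,U_J(\uu)\bigr)$, and similarly for
$W_J*E_\ab$. So in the notation of \cite[Section 4.3]{TV},
\[
\tilde d_{\{\ab\}}U_J=[E_\ab,W_J],\qquad
\check d_{\{\ab\}}U_J=W_J*E_\ab,\qquad
d_{\{\ab\}}U_J=d_\ab W_J .
\]
Written in coordinates, \eqref{K1} and \eqref{K2} are Theorems 4.3 and 4.4 of
\cite{TV}.
\end{rem}

\section{Proof of Theorem \ref{key1}}
\label{sP1}

The commutator with $E_\ab$ is a derivation, and $W=w^{*n}$. So it is enough
to prove that $[E_\ab,w]=-h\,e_\ba w$, that is,
\begin{equation}\label{n1}
[E_\ab,w_\ga]=-h\,\delta_{\bt,\ga}\,w_\al,\qquad\ga=1,\dots,N.
\end{equation}

Suppose first that $\bt=\al+1$. If $\ga>\bt$, both products in the commutator
equal $1$. If $\ga=\bt$, formula \eqref{n1} is a case of \eqref{comm}. If
$\ga\le\al$, the products involve two variables $x,y$ of level $\al$, one
variable $x_+$ of level $\al+1$, and, for $\ga<\al$, one variable $x_-$ of
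level $\al-1$. Put $Q(x)=(x-x_+)(x_--x-h)$ if $\ga<\al$, and $Q(x)=x-x_+$ if
$\ga=\al$. By the definition of the product,
\[
[E_{\al,\al+1},w_\ga]=
\Sym_{x,y}\Bigl(\bigl(Q(x-h)-Q(y)\bigr)\,\frac{y-x-h}{y-x}\Bigr).
\]
Since $\deg Q\le2$, the difference $Q(x-h)-Q(y)$ is the product of $x-y-h$ and
a function of $x+y$. Hence the expression under $\Sym_{x,y}$ is skew-symmetric
in $x,y$, and the commutator is zero.

Now use induction on $\bt-\al$. For $\al<\bt<N$, formula \eqref{comm} and the
Jacobi identity give
\begin{align*}
-h\,[E_{\al,\bt+1},w_\ga]
&=[E_\ab,[E_{\bt,\bt+1},w_\ga]]-[E_{\bt,\bt+1},[E_\ab,w_\ga]]\\
&=-h\,\delta_{\bt+1,\ga}\,[E_\ab,w_\bt]
+h\,\delta_{\bt,\ga}\,[E_{\bt,\bt+1},w_\al]
=h^2\,\delta_{\bt+1,\ga}\,w_\al .
\end{align*}
This proves \eqref{n1} and Theorem \ref{key1}. \qed

\section{Proof of Theorem \ref{key2}}
\label{sP2}

For one tensor factor we claim that
\begin{equation}\label{pw}
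p_iw=z_1e_{i,i}w+\sum_{\al<\bt}\eab\;e_\ab w*E_\ab .
\end{equation}
Indeed, $w_\bt*E_\ab=(t^{(\bt-1)}_1-t^{(\bt)}_1)\,w_\al$ by \eqref{adj}. So
the coefficient of $v_\al$ on the right is $w_\al$ multiplied by
\[
\delta_{i,\al}\,z_1+\sum_{\bt=\al+1}^N
(\delta_{i,\al}-\delta_{i,\bt})\,(t^{(\bt-1)}_1-t^{(\bt)}_1).
\]
This equals $0$ for $i<\al$, telescopes to $t^{(i)}_1$ for $i=\al$, and equals
$t^{(i)}_1-t^{(i-1)}_1$ for $i>\al$. In each case it is the function by which
$p_i$ multiplies $w_\al$.

Since $p_i(\bss\sqcup\uu)=p_i(\bss)+p_i(\uu)$, the operator $p_i$ is
a derivation of $\Ac$. Applying it to $W=w^{*n}$, we get from \eqref{pw}
\[
p_iW=Z_iW+\sum_{\al<\bt}\eab\sum_{a=1}^n
e^{(a)}_\ab\bigl(w^{*a}*E_\ab*w^{*(n-a)}\bigr).
\]
Move $E_\ab$ to the right by Theorem \ref{key1} for $n-a$ factors:
\[
w^{*a}*E_\ab*w^{*(n-a)}=W*E_\ab-h\sum_{b>a}e^{(b)}_\ba W .
\]
Substituting this into the previous formula gives \eqref{K2}. \qed

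\section{Corollary of Theorems \ref{key1} and \ref{key2}}
\label{sCor}

Define
\[
\Omega_\bla=\prod_{\al<\bt}(1-q_\bt/q_\al)^{h\la_\al/\ka},\qquad
D_i=-\sum_{\al<\bt}\eab\;\et_\ab\,d_\ab W .
\]
Let $I[a,j]$ be the partition obtained from $I$ by moving $a$ to $I_j$. The
coefficient of $v_I$ in $D_i$ is
\begin{equation}\label{DI}
D_{I,i}=\sum_{j<i}\,\sum_{a\in I_j}d_{j,i}W_{I[a,i]}
-\sum_{j>i}\,\sum_{a\in I_i}d_{i,j}W_{I[a,j]}.
\end{equation}
For $I\in\Il$, this is a discrete differential by Lemma \ref{exact}.

\begin{thm}\label{main}
For all $\bla$ and $i=1,\dots,N$, we have
\[
\Bigl(\ka q_i\frac{\partial}{\partial q_i}-X_i\Bigr)
\bigl(\Omega_\bla\Phi_\bla W_\bla\bigr)
=\Omega_\bla\Phi_\bla\sum_{I\in\Il}D_{I,i}\,v_I .
\]
\end{thm}
\begin{proof}
By \eqref{d} and \eqref{K1},
\[
W*E_\ab=-d_\ab W-h\,\frac{q_\bt}{q_\al-q_\bt}\,\et_\ba W .
\]
Substitute this into \eqref{K2}, and use \eqref{r} and \eqref{X}. The result is
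\[
p_iW=X_iW-h\sum_{\al<\bt}\eab\,\frac{q_\bt}{q_\al-q_\bt}\,\et_{\al,\al}W+D_i .
\]
Take the component in $V_\bla$, where $\et_{\al,\al}$ acts as $\la_\al$. It
remains to apply \eqref{dPhi} and the equality
\begin{equation}\label{dOm}
\ka q_i\frac{\partial\log\Omega_\bla}{\partial q_i}
=h\sum_{\al<\bt}\eab\,\frac{q_\bt}{q_\al-q_\bt}\,\la_\al .
\end{equation}
\end{proof}

\begin{rem}
Formula \eqref{DI} is formula (7.1) of \cite{TV} with a misprint corrected.
The two ranges of $j$ are interchanged there, although $d_{\{\ab\}}$ is defined
only for $\al<\bt$.
\end{rem}

\section{Integral representations for solutions of dynamical equations}
\label{sInt}

\subsection{Jackson integral}
From now on $h$ is a variable. Let $L'$ be the set of $(\zz,h)$ such that
\[
h\notin\ka\Z_{\le0},\qquad z_a-z_b\notin\ka\Z,\qquad z_a-z_b+h\notin\ka\Z
\qquad(a\ne b).
\]
Let $L''$ be the convex domain, in the coordinates $\log q_1,\dots,\log q_N$,
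given by $|q_{j+1}/q_j|<1$ for $j<N$. Put $L=L'\times L''$. On $L''$ we use
the principal branch of $\Omega_\bla$.

For $J\in\Il$, write $J^{(k)}=\{j^{(k)}_1<\dots<j^{(k)}_{\la^{(k)}}\}$, and let
$\Sigma_J$ be the point $t^{(k)}_a=z_{j^{(k)}_a}$. For $h\notin\ka\Z$, the
{\it Jackson integral\/} of a function $F$ is
\begin{equation}\label{M}
\Mc_J(F)=\sum_{\bnu\in\Z^\ell}\Res_{\TT=\Sigma_J+\ka\bnu}F .
\end{equation}
The iterated residue is taken first in the variables of level $N-1$, then in
those of level $N-2$, and so on.

Call a function {\it admissible} if it is a polynomial in $\TT,\zz,h$ divided
by a product of differences of variables of equal level. The functions $W_I$
are admissible, and so are the functions $\zeta(\bss,\uu)\,g(\uu)$ that occur
when \eqref{dT} is applied to \eqref{DI}.

\begin{lem}\label{conv}
Let $f$ be admissible. The series $\Mc_J(\Phi_\bla f)$ converges absolutely at
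the points of $L$ with $h\notin\ka\Z$. Its sum extends holomorphically to $L$,
and can be differentiated in $\qq$ under the residue signs.
\end{lem}
\begin{proof}
Rename $t^{(k)}_a$ as $t_{k,b}$, where $b=j^{(k)}_a$ is called the
{\it label\/} of the variable. In particular, $t_{N,b}=z_b$. The $\ell$
differences $y_{k,b}=t_{k,b}-t_{k+1,b}$, where $k<N$ and $b\in J^{(k)}$, are
coordinates on the $\TT$-space. The points of $\Sigma_J+\ka\Z^\ell$ are the
points $\TT(\mm)$ given by $y_{k,b}=-\ka m_{k,b}$, $\mm\in\Z^\ell$. Write
\[
\Phi_\bla=\Pi_\bla\,G\,\prod_{k,b}\phi(y_{k,b}).
\]
Each factor of $G$, and of the denominator of $f$, depends on the difference of
two variables with distinct labels $b,c$. At $\TT(\mm)$ this difference lies in
$z_b-z_c+\ka\Z$. So for $(\zz,h)\in L'$ all these factors are holomorphic and
nonzero at $\TT(\mm)$.

For $h\notin\ka\Z$, the function $\phi(y)$ is regular at $y=-\ka m$ if $m<0$.
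If $m\ge0$, it has a simple pole there with residue
\[
\rho(m)=\ka\,(-1)^m\,\Gamma(m+h/\ka)/m!\,.
\]
Taking the residues level by level, we obtain
\begin{equation}\label{series}
\Mc_J(\Phi_\bla f)=\sum_{\mm\in\Z^\ell_{\ge0}}
(\Pi_\bla\,Gf)\bigl(\TT(\mm)\bigr)\prod_{k,b}\rho(m_{k,b}).
\end{equation}
Every term of \eqref{series} is holomorphic on all of $L$.

The ratio $\Pi_\bla(\TT(\mm))/\Pi_\bla(\Sigma_J)$ is, up to sign, a monomial in
$q_2/q_1,\dots,q_N/q_{N-1}$ with nonnegative exponents and of degree at least
$|\mm|=\sum m_{k,b}$. The remaining factors grow at most polynomially in
$|\mm|$, uniformly on compact subsets of $L'$. Indeed, the ratio of consecutive
terms in the sequence $\rho(m)$, and by \eqref{phi} in each sequence
$\phi(z_b-z_c+\ka m)^{\pm1}$, is $-1+O(1/|m|)$ as $|m|\to\infty$, while the
linear denominators stay bounded away from zero. Hence \eqref{series}
converges absolutely and locally uniformly on $L$, which implies the lemma.
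\end{proof}

\subsection{Solutions of dynamical equations}
For $J\in\Il$, put
\[
\Psi_J=\Omega_\bla\sum_{I\in\Il}\Mc_J(\Phi_\bla W_I)\,v_I .
\]

\begin{thm}\label{sol}
The $V_\bla$-valued function $\Psi_J$ is holomorphic on $L$ and satisfies the
dynamical equations \eqref{DE}.
\end{thm}
\begin{proof}
It is holomorphic by Lemma \ref{conv}. By continuity, it suffices to check the
equations for $h\notin\ka\Z$. A shift $T_\bss$ only permutes the terms of
\eqref{M}, so $\Mc_J\bigl((1-T_\bss)(\Phi_\bla f)\bigr)=0$ for every admissible
$f$. Therefore $\Mc_J(\Phi_\bla D_{I,i})=0$ by \eqref{dT} and \eqref{DI}. Now
apply $\Mc_J$ to the identity of Theorem \ref{main}.
\end{proof}

\begin{thm}\label{basis}
For every $(\zz,h)\in L'$, the functions $\Psi_J$, $J\in\Il$, form a basis of
the space of $V_\bla$-valued solutions of \eqref{DE} on $L''$.
\end{thm}
\begin{proof}
A solution is determined by its value at one point, so it suffices to prove
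linear independence. By \eqref{series}, as all $q_{j+1}/q_j\to0$,
\[
\Psi_J=\Omega_\bla\,\Pi_\bla(\Sigma_J)\,G(\Sigma_J)\,\rho(0)^\ell\,
\bigl(W_\bla(\Sigma_J)+o(1)\bigr),
\]
and the scalar factor is nonzero. It remains to show that the matrix
$\bigl(W_I(\Sigma_J)\bigr)$ is invertible. This is known, see
\cite[Section 3]{RTV}; we include the argument.

By Lemma \ref{power} and \eqref{prod}, the terms of $W_I$ correspond to
collections of bijections $\pi_k:J^{(k)}\to I^{(k)}$ with $\pi_N=\mathrm{id}$,
the variable $t_{k,b}$ going to the factor number $\pi_k(b)$. No denominator
vanishes at $\Sigma_J$. If $\pi_{k+1}(b)<\pi_k(b)$, the term contains the
factor $\zeta(t_{k+1,b},t_{k,b})=y_{k,b}$ and so vanishes at $\Sigma_J$. Hence
in a nonzero term $\pi_k(b)\le b$ for all $k,b$.

Put $\|I\|=\sum_k\sum_{a\in I^{(k)}}a$. A nonzero term thus requires
$\|I\|\le\|J\|$, with equality only if all $\pi_k$ are identity maps and $I=J$.
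So the matrix is triangular. Its diagonal entry is the single term
$U_J(\Sigma_J)$. This is a product of factors $(z_b-z_c)^{\pm1}$ and
$z_b-z_c-h$ with $b\ne c$, and is nonzero on $L'$.
\end{proof}

\section{Equivariant quantum differential equations}
\label{sQDE}

We finish with the geometric form of the theorem. It is deduced as in
\cite[Section 9]{TV}, and this is the only place where we rely on cited
results.

Let $\mathcal F_\bla$ be the variety of flags
$0=F_0\subset\dots\subset F_N=\C^n$ with $\dim F_i=\la^{(i)}$. Consider the
cohomology of $\tfl$ equivariant with respect to the diagonal torus, with
weights $\zz$, and the dilations of fibers, with weight $-h$. Let $H_\bla$ be
its specialization at a point $(\zz,h)\in L'$, and let $c_i$ be the equivariant
first Chern class of $F_i/F_{i-1}$. The quantum differential equations are
\begin{equation}\label{QDE}
\tilde\ka\,\tilde q_i\frac{\partial f}{\partial\tilde q_i}
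=c_i*_{\tilde\qq}f,\qquad i=1,\dots,N,
\end{equation}
where $*_{\tilde\qq}$ is the quantum product.

The stable envelope map $\Stab:V_\bla\to H_\bla$ of \cite{MO} is an isomorphism
independent of $\tilde\qq$. By \cite[Corollary 7.6]{RTV}, stated in the present
conventions in \cite[Theorem 9.4]{TV}, it identifies $c_i*_{\tilde\qq}$ with
the operator
\[
X_i-h\sum_{\al<\bt}\eab\,\frac{q_\bt}{q_\al-q_\bt}\,\min(\la_\al,\la_\bt),
\qquad q_j=\tilde q_j^{-1}.
\]

\begin{cor}
Put $\ka=-\tilde\ka$ and $q_j=\tilde q_j^{-1}$. The functions
\[
\prod_{\al<\bt}(1-q_\bt/q_\al)^{-h\min(\la_\al,\la_\bt)/\ka}\;\Stab(\Psi_J),
\qquad J\in\Il,
\]
form a basis of solutions of \eqref{QDE} in the domain
$|\tilde q_j/\tilde q_{j+1}|<1$, $j=1,\dots,N-1$.
\end{cor}
\begin{proof}
We have $\tilde\ka\,\tilde q_i\,\partial/\partial\tilde q_i=
\ka q_i\,\partial/\partial q_i$. As in \eqref{dOm}, the logarithmic derivative
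of the scalar factor is exactly the correction to $X_i$ displayed above. The
claim follows from Theorems \ref{sol} and \ref{basis}.
\end{proof}

\end{document}
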